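\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Par}[Th]{}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\po}{\mathfrak{po}}
\newcommand{\U}{\mathfrak U}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Nil}{Nil}
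\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Harish-Chandra isomorphism for Poisson superalgebras]{The Harish-Chandra isomorphism\\ for Poisson and Hamiltonian Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Harish-Chandra isomorphism, Casimir element, Poisson superalgebra, quadratic Lie superalgebra, Berezin integral}
\subjclass[2020]{Primary 17B35. Secondary 17B63, 17B66}

\begin{abstract}
For any quadratic Lie superalgebra, reductive or not, we identify the centre of the enveloping algebra with an intersection of centres of rank one. We compute this intersection for the Poisson superalgebras $\po(0|2n)$ and the simple Hamiltonian superalgebras $H(2n)$. We also disprove the conjecture of Leites and Sergeev that the Casimir elements of $\po(0|m)$ are the classical limits of those of its quantisation: it fails for every $m\geqslant14$.
\end{abstract}

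\maketitle

\section{Introduction}

The Poisson superalgebra $\po(0|m)$ is the Grassmann algebra on $m$ generators, equipped with its Poisson bracket. It consists of the classical observables of a system of fermions, and its simple subquotients $H(m)$ form one of the Cartan series in Kac's classification \cite{Kac77}. Except for small $m$, the even parts of these superalgebras are not reductive, and their Cartan subalgebras do not act semi-simply.

One of the first things to ask about a Lie superalgebra $\fg$ is the structure of the centre $Z(\fg)=\U(\fg)^\fg$ of its enveloping algebra, whose elements are called \emph{Casimir elements}. The answer is known for the basic classical superalgebras \cite{Kac84,Ser99,Gor04}, and for the queer and periplectic series \cite{Ser83,Gor01}. Leites and Sergeev \cite{LS} took up the remaining cases. Quantisation deforms $\po(0|2n)$ into $\mathfrak{gl}(2^{n-1}|2^{n-1})$ and $\po(0|2n+1)$ into $\mathfrak q(2^n)$. The terms of lowest order in $\hbar$ of Casimir elements of the deformation are Casimir elements of $\po(0|m)$. On the evidence of small $m$, Leites and Sergeev conjectured that one obtains all Casimir elements in this way. We shall determine the centre for even $m$, and show that the conjecture is false for both parities of $m$.

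The description of the centre needs a little notation. The Cartan subalgebra of $\po(0|2n)$ is $\fh=\C[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$, and the Berezin integral identifies $S(\fh)$ with the polynomial ring $\C[\fh]$. The roots are the non-zero $\alpha\in\{0,\pm1\}^n$. If $\alpha$ has support $S$, let $B_\alpha\subset\fh$ be the subalgebra generated by the $t_j$, $j\notin S$. Define $\lambda_\alpha:\fh\to B_\alpha$ and $\tau_\alpha:B_\alpha\to\fh$ by
\begin{equation}\label{eq:lambdatau}
\lambda_\alpha(x)=\sum_{i\in S}\alpha_i\frac{\partial x}{\partial t_i}\Big|_{t_j=0\ (j\in S)}\ ,\qquad
\tau_\alpha(u)=u\sum_{i\in S}\alpha_i\prod_{j\in S\setminus\{i\}}t_j\ .
\end{equation}
For $u\in B_\alpha$, let $D_u$ be the rational vector field on $\fh$ with value $\tau_\alpha(u\lambda_\alpha(x)^{-1})$ at $x$. For fixed $\alpha$, these vector fields commute. Let $I_\alpha$ consist of those $P\in\C[\fh]$ for which
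\begin{equation}\label{eq:ialpha}
\begin{cases}
D_{u_1}\cdots D_{u_k}P\in\C[\fh]&\text{if $|S|$ is even,}\\
\det(D_{u_iv_j})_{1\leqslant i,j\leqslant k}\,P\in\C[\fh]&\text{if $|S|$ is odd,}
\end{cases}
\end{equation}
for all $k\geqslant1$ and $u_i,v_j\in B_\alpha$.

\begin{ThA}
The Harish-Chandra homomorphism is an isomorphism of algebras
\[
\Gamma:Z(\po(0|2n))\longrightarrow\bigcap\nolimits_\alpha I_\alpha\ .
\]
For $n\geqslant2$, the same holds for $H(2n)$, with $\fh$ replaced by $\{x\in\fh\mid\int x=0\}/\C1$.
\end{ThA}

\begin{ThB}
For every $m\geqslant14$, the lowest terms of the Casimir elements of the quantisation of $\po(0|m)$ generate a proper subalgebra of $Z(\po(0|m))$.
\end{ThB}

Theorem A is a case of a general result (Theorem \ref{th:hc}). For any Lie superalgebra with a non-degenerate even invariant form, $\Gamma$ is injective, and its image is the intersection of the images for the subalgebras of rank one. For basic classical $\fg$, this is the theorem of Kac and Gorelik. The Duflo--Kontsevich theorem \cite{Kon03} gives $Z(\fg)\cong S(\fg)^\fg$ in general, but it computes neither side, and we do not use it. We do not determine the centre for odd $m$, nor do we decide the conjecture for $m<14$.

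The method comes from Alldridge's proof of the Harish-Chandra isomorphism for reductive symmetric superpairs \cite{All12}; see \cite{RSSS} for recent work in that direction. There, Lepowsky's rank reduction \cite{Lep75} confines the image of $\Gamma$ to an intersection of algebras of low rank. These are described as domains of differential operators with rational coefficients, and equality follows by comparing the associated graded algebra with the image of Chevalley's restriction map \cite{AHZ10}. We show that this scheme does not depend on reductivity.

In Section \ref{s:chevalley}, we prove the restriction theorem by extending invariants to a formal neighbourhood of the Cartan subalgebra and locating their poles. The principle of imposing one condition for each root is already in \cite{Kac84,Ser99,Gor04}. In Section \ref{s:hc}, we pass to the enveloping algebra. Since the Weyl group is now far too small to relate the positive systems, we compare them by means of the Casselman--Osborne lemma. Section \ref{s:rankone} treats the subalgebras of rank one. These are current algebras over local rings, a class whose invariants were studied in the purely even reductive case in \cite{RT92,MS19}. This yields Theorem A.

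For Theorem B, in Section \ref{s:limit}, we use a second device from \cite{All12}: an auxiliary superfunction is inserted into an invariant Berezin integral, so that the result is visibly non-zero. The integral we need was constructed by Gorelik \cite{Gor00}. It produces Casimir elements which detect the quartic part of a Hamiltonian. The quantum invariants, on the other hand, see only the spectrum, and an identity among cotangents gives a quartic perturbation which they all miss to first order. Appendix \ref{s:app} states the background facts that we use.

\section{Chevalley's restriction map}\label{s:chevalley}

All Lie superalgebras are complex and finite-dimensional. Supersymmetrisation $S(\fg)\to\U(\fg)$ is an isomorphism of $\fg$-modules, so that $\gr Z(\fg)=S(\fg)^\fg$ for the standard filtration.

\subsection{Roots and subalgebras of rank one}

\begin{Def}
A Lie superalgebra $\fg$ is \emph{quadratic} if it is equipped with a non-degenerate, even, supersymmetric and invariant bilinear form $b$. We then identify $S(\fg)$ with the algebra $\C[\fg]$ of polynomial superfunctions on $\fg$.
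\end{Def}

\begin{Par}
Let $\fg$ be quadratic and $\fh_0$ a Cartan subalgebra of $\fg_0$. The generalised weight spaces of $\fh_0$ give a decomposition
\[
\fg=\fh\oplus\bigoplus\nolimits_{\alpha\in\Sigma}\fg^\alpha\ ,\qquad\fh=\fg^0\ ,\quad\Sigma\subset\fh_0^*\setminus0\ .
\]
The even part of $\fh$ is $\fh_0$, and $b(\fg^\alpha,\fg^\beta)=0$ unless $\alpha+\beta=0$. We assume $\Sigma\neq\varnothing$. The \emph{subalgebra of rank one} attached to $\alpha\in\Sigma$ is
\[
\fl_\alpha=\fh\oplus\bigoplus\nolimits_{\beta\in\Sigma\cap\C\alpha}\fg^\beta\ .
\]
Both $\fh$ and $\fl_\alpha$ are quadratic, and $\fh_0$ is a Cartan subalgebra of their even parts. We write $\res$ for restriction of superfunctions to $\fh$. On $S(\fg)$, this is the projection onto $S(\fh)$ along the ideal generated by the root spaces.
\end{Par}

\subsection{Extension of invariants}

\begin{Par}
Let $\fk$ be one of $\fh$, $\fl_\alpha$, $\fg$, and let $d\in\C[\fh_0]$ be a product of roots. Denote by $\cO_d(\fk)$ the algebra of formal power series in the coordinates on the root spaces of $\fk$, with coefficients in $\C[\fh][d^{-1}]$. It contains $\C[\fk]$, and $\fk$ acts on it by continuous derivations. We regard its elements as functions on the sets of generalised points $X_\fk(R)$ described in \ref{par:points}.
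\end{Par}

\begin{Prop}\label{prop:ext}
Let $\fl$ be $\fh$ or $\fl_\alpha$, and $\fm=\fl^\perp$. If $d$ is divisible by every root occurring in $\fm$, then restriction $\cO_d(\fg)^\fg\to\cO_d(\fl)^\fl$ is bijective.
\end{Prop}

\begin{proof}
Let $R$ be a supercommutative algebra and $x'\in X_\fl(R)$. Modulo $\Nil R$, the operator $\ad x'$ on $\fm\otimes R$ is triangular, and its diagonal entries are the units $\beta(x')$. Hence it is invertible. We claim that the map
\begin{equation}\label{eq:normalform}
(\fm\otimes\Nil R)_0\times X_\fl(R)\to X_\fg(R):(y,x')\mapsto e^{\ad y}x'
\end{equation}
is bijective.

Given $x$, let $J$ be the nilpotent ideal generated by its $\fm$-coordinates. Suppose that $y$ has coefficients in $J$, and that $x-e^{\ad y}x'=r_\fl+r_\fm$ has coefficients in $J^j$. For $j=1$, this is achieved by $y=0$ and the $\fl$-component $x'$ of $x$. Replacing $(y,x')$ by $(y-(\ad x')^{-1}r_\fm,x'+r_\fl)$ moves the error into $J^{j+1}$. This proves surjectivity.

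If two pairs have the same image, let $J$ be generated by the coordinates of their first entries. They agree modulo $J$. If they agree modulo $J^j$, then their difference $(\dot y,\dot x)$ satisfies $\dot x+[\dot y,x']\equiv0$ modulo $J^{j+1}$. The two summands lie in $\fl\otimes R$ and $\fm\otimes R$, so the pairs agree modulo $J^{j+1}$. This proves the claim.

An invariant $\varphi\in\cO_d(\fg)$ satisfies $\varphi(e^{\ad y}x')=\varphi(x')$, so it is determined by its restriction. Conversely, given an element of $\cO_d(\fl)^\fl$, this equation defines an extension $\varphi\in\cO_d(\fg)$, since \eqref{eq:normalform} is natural in $R$. Let $w\in(\fg\otimes\Nil R)_0$. By the Campbell--Hausdorff formula and successive approximation,
\[
e^{\ad w}e^{\ad y}=e^{\ad y'}e^{\ad w'}\quad\text{for some }y'\in(\fm\otimes\Nil R)_0\ ,\ w'\in(\fl\otimes\Nil R)_0\ .
\]
Thus $\varphi(e^{\ad w}e^{\ad y}x')=\varphi(e^{\ad w'}x')=\varphi(x')$, and $\varphi$ is $\fg$-invariant.
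\end{proof}

\begin{Cor}\label{cor:ext}
Let $\Delta$ be the product of all roots. Every $P\in\C[\fh]^\fh$ has a unique extension $\hat P\in\cO_\Delta(\fg)^\fg$. The map $\res$ is injective on $\C[\fg]^\fg$, and $P$ lies in its image if and only if all coefficients of $\hat P$ lie in $\C[\fh]$.
\end{Cor}

\begin{proof}
Apply Proposition \ref{prop:ext} with $\fl=\fh$. It remains to see that $\hat P$ is a polynomial if its coefficients are. If $P$ is homogeneous of degree $k$, then $\hat P(cx)=c^k\hat P(x)$ for $c\in\C^\times$, by uniqueness. So the coefficient of a monomial of degree $j$ is homogeneous of degree $k-j$. For any $P$, the coefficients of the monomials of degree $j>\deg P$ are therefore sums of terms of negative degree. If they are polynomials, they vanish.
\end{proof}

\begin{Th}\label{th:chevalley}
For any quadratic Lie superalgebra $\fg$, we have
\[
\res\bigl(\C[\fg]^\fg\bigr)=\bigcap\nolimits_{\alpha\in\Sigma}\res\bigl(\C[\fl_\alpha]^{\fl_\alpha}\bigr)\ .
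\]
\end{Th}

\begin{proof}
Invariants of $\fg$ restrict to invariants of $\fl_\alpha$, which gives one inclusion. Let $P$ lie in the intersection, and let $d_\alpha$ be the product of the roots outside $\C\alpha$. Then $P$ extends to an invariant polynomial on $\fl_\alpha$, and by Proposition \ref{prop:ext} further to an element of $\cO_{d_\alpha}(\fg)^\fg$. By uniqueness, this element is $\hat P$. The $d_\alpha$ have no common factor, so the coefficients of $\hat P$ lie in $\bigcap_\alpha\C[\fh][d_\alpha^{-1}]=\C[\fh]$. Now apply Corollary \ref{cor:ext}.
\end{proof}

\section{The Harish-Chandra isomorphism}\label{s:hc}

We keep the notation of Section \ref{s:chevalley}.

\subsection{The Harish-Chandra homomorphism}

\begin{Par}
Any $x\in\fh_0$ defines a decomposition $\fg=\fu^-\oplus\fl\oplus\fu$, according as the real part of the weight is negative, zero or positive at $x$. By the Poincar\'e--Birkhoff--Witt theorem, each $z\in Z(\fg)$ has a unique component $p_\fu(z)\in\U(\fl)$ with
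\[
z-p_\fu(z)\in\fu^-\U(\fg)\fu\ ,
\]
and $p_\fu:Z(\fg)\to Z(\fl)$ is an algebra homomorphism. For a character $\chi$ of $\fl$, let $\sigma_\chi$ be the automorphism of $\U(\fl)$ given on $\fl$ by $y\mapsto y-\chi(y)$. We set
\[
\varrho_\fu=\tfrac12\str_\fu\ad|_\fl\ ,\qquad\Gamma_\fu=\sigma_{\varrho_\fu}\circ p_\fu:Z(\fg)\to Z(\fl)\ .
\]
If $\fl=\fh$, we call $x$ \emph{regular} and write $\fn$ for $\fu$.

Let $x$ be arbitrary, and let $\fn'\subset\fl$ be defined by an element $x'$ which is regular for $\fl$. Then $\fn=\fn'\oplus\fu$ is defined by $x+\varepsilon x'$ for small $\varepsilon>0$. Characters of $\fl$ vanish on its root spaces, so that
\begin{equation}\label{eq:trans}
\Gamma_\fn=\Gamma_{\fn'}\circ\Gamma_\fu\ .
\end{equation}
\end{Par}

\begin{Prop}\label{prop:indep}
The map $\Gamma=\Gamma_\fn:Z(\fg)\to Z(\fh)$ does not depend on $\fn$.
\end{Prop}

\begin{proof}
The subalgebra $\fn$ depends only on a chamber of the real hyperplane arrangement $\Rea\alpha=0$, $\alpha\in\Sigma$. Consider two chambers with a common wall, and define $\fl$ and $\fu$ by a generic point of that wall. The chambers give $\fn'\oplus\fu$ and $\fn'^-\oplus\fu$, where $\fn'$ and $\fn'^-$ are opposite in $\fl$. By \eqref{eq:trans}, and after replacing $\fg$ by $\fl$, it is enough to show that $\Gamma_\fn=\Gamma_{\fn^-}$.

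Let $z\in Z(\fg)$ be homogeneous. We recall the argument of Casselman and Osborne \cite{CO75}. Since $\U(\fg)$ is free over $\U(\fn)$, injective $\fg$-modules are $\fn$-acyclic. So $H^\bullet(\fn,-)$ is a universal $\delta$-functor on $\fg$-modules. Both $z$ and $p_\fn(z)\in\U(\fh)$ act on it, and the two actions agree in degree zero. Hence they agree in every degree.

Apply this to the left regular module, in degree $r=\dim\fn_0$. By \ref{par:ber},
\[
H^r(\fn,\U(\fg))=\C\omega\otimes\U(\fg)/\fn\U(\fg)\ ,
\]
where $\fh$ acts on $\omega$ by $-2\varrho_\fn$ and on the second factor by left multiplication. Up to the same Koszul sign, $z$ maps $\omega\otimes1$ to $\omega\otimes p_{\fn^-}(z)$, and $p_\fn(z)$ maps it to $\omega\otimes\sigma_{2\varrho_\fn}p_\fn(z)$. Since $\U(\fh)$ embeds in $\U(\fg)/\fn\U(\fg)$, we obtain $p_{\fn^-}(z)=\sigma_{2\varrho_\fn}p_\fn(z)$. Finally, $\fn^-$ is dual to $\fn$ as an $\fh$-module, so $\varrho_{\fn^-}=-\varrho_\fn$. The assertion follows.
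\end{proof}

\subsection{Reduction to rank one}

We use the letter $\Gamma$ also for the Harish-Chandra homomorphisms of the $\fl_\alpha$.

\begin{Lem}\label{lem:gr}
The map $\Gamma$ is injective, and $\gr\Gamma(Z(\fg))=\res(\C[\fg]^\fg)$.
\end{Lem}

\begin{proof}
Let $z\neq0$ have degree $k$ and symbol $\varphi$. Then $\Gamma(z)$ has degree at most $k$, and its symbol in degree $k$ is $\res\varphi$. This is non-zero by Corollary \ref{cor:ext}. Every homogeneous invariant is the symbol of some $z$.
\end{proof}

\begin{Th}\label{th:hc}
For any quadratic Lie superalgebra $\fg$, the map $\Gamma$ is an isomorphism of $Z(\fg)$ onto
\[
J(\fh)=\bigcap\nolimits_{\alpha\in\Sigma}\Gamma\bigl(Z(\fl_\alpha)\bigr)\subset Z(\fh)\ .
\]
\end{Th}

\begin{proof}
For a generic $x\in\ker\alpha$, the subalgebra $\fl$ defined by $x$ is $\fl_\alpha$. By \eqref{eq:trans} and Proposition \ref{prop:indep}, $\Gamma$ factors through $Z(\fl_\alpha)$. Hence $\Gamma(Z(\fg))\subset J(\fh)$. By Lemma \ref{lem:gr} for $\fl_\alpha$, Theorem \ref{th:chevalley}, and Lemma \ref{lem:gr} for $\fg$,
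\[
\gr J(\fh)\subset\bigcap\nolimits_\alpha\res\bigl(\C[\fl_\alpha]^{\fl_\alpha}\bigr)=\res\bigl(\C[\fg]^\fg\bigr)=\gr\Gamma(Z(\fg))\ .
\]
Induction on the degree gives $\Gamma(Z(\fg))=J(\fh)$.
\end{proof}

\section{The subalgebras of rank one}\label{s:rankone}

In this section, $\fh$ is assumed to be purely even and Abelian. Thus $\U(\fh)=S(\fh)=\C[\fh]$. We write $\partial_y$ for the derivative in the direction $y\in\fh$.

\subsection{Roots of current type}

\begin{Def}\label{def:current}
Let $\alpha$ be a root such that $\Sigma\cap\C\alpha=\{\pm\alpha\}$, and such that $\fg^{\pm\alpha}$ are both purely even or both purely odd. We call $\alpha$ even or odd accordingly. It is of \emph{current type} if there exist
\begin{enumerate}
\item a finite-dimensional commutative local algebra $B$, with a linear form $\int_B$ for which the pairing $\int_Buv$ is non-degenerate;
\item linear bijections $u\mapsto E_u$ and $u\mapsto F_u$ from $B$ onto $\fg^\alpha$ and $\fg^{-\alpha}$;
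\item linear maps $\lambda:\fh\to B$ and $\tau:B\to\fh$ with $\lambda\circ\tau=\kappa\cdot\mathrm{id}$, $\kappa\in\C$, where $\kappa=0$ if $\alpha$ is odd, and $\tau$ is injective if $\alpha$ is even;
\end{enumerate}
such that for all $x\in\fh$ and $u,v\in B$,
\begin{gather*}
[x,E_u]=E_{\lambda(x)u}\ ,\qquad[x,F_u]=-F_{\lambda(x)u}\ ,\\
[E_u,F_v]=\tau(uv)\ ,\qquad b(E_u,F_v)=\textstyle\int_Buv\ .
\end{gather*}
\end{Def}

\begin{Par}
Fix such a root, and write $\fl=\fl_\alpha$. The invariance of $b$ gives
\begin{equation}\label{eq:adjoint}
b(x,\tau(u))=\textstyle\int_B\lambda(x)u\ .
\end{equation}
Modulo the maximal ideal of $B$, $\lambda(x)$ equals $\alpha(x)$. So the vector field
\[
D_u:x\mapsto\tau\bigl(u\lambda(x)^{-1}\bigr)\qquad(u\in B)
\]
has coefficients in $\C[\fh][\alpha^{-1}]$. It lowers degrees by $2$. The expression $vD_u(\lambda^{-1})=-\kappa uv\lambda^{-3}$ is symmetric in $u$ and $v$, so the $D_u$ commute. We define $I_\alpha$ by \eqref{eq:ialpha}, using the first line for even and the second for odd $\alpha$.

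Let $(e_i)$, $(e^i)$ be dual bases of $B$, and $\epsilon=\sum_ie_ie^i$. Multiplication by $u$ on $B$ has trace $\int_Bu\epsilon$. By \eqref{eq:adjoint}, for $\fn=\fg^\alpha$ we therefore have
\begin{equation}\label{eq:shift}
(\sigma_{\varrho_\fn}P)(x)=P\bigl(x\mp\tfrac12\tau(\epsilon)\bigr)\ ,
\end{equation}
with the upper sign for even $\alpha$.
\end{Par}

\begin{Prop}\label{prop:rankone-sym}
We have $\res(\C[\fl]^\fl)=I_\alpha$.
\end{Prop}

\begin{proof}
A generalised point of $\fl$ has the form $x+E_p+F_q$, where $p,q\in B\otimes R$ have the parity of $\alpha$. The sign rule gives $[E_p,F_q]=\tau(w)$, where $w=\pm pq$, with the upper sign for even $\alpha$. We claim that
\begin{equation}\label{eq:explicit}
\hat P(x+E_p+F_q)=\sum\nolimits_{k\geqslant0}\frac1{k!}(D_w^kP)(x)\ .
\end{equation}
Denote the right-hand side by $f(x,w)$. Since the $D_u$ commute, the derivative of $f$ with respect to $w$ in the direction $u$ is $D_uf$. For $u=\lambda(x)c$, this equals $\partial_{\tau(c)}f$ at $x$. So $f$ is stationary under every variation of the form
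\[
(\dot x,\dot w)=(\tau(c),-\lambda(x)c)\ .
\]
The variation induced by $\ad E_r$ has this form, with $c=\pm rq$. So does the one induced by $\ad F_r$, with $c=\mp pr$. The action of $\fh$ fixes $x$ and $w$. Hence $f$ is invariant, and \eqref{eq:explicit} follows from the uniqueness in Corollary \ref{cor:ext}.

By that corollary, $P\in\res(\C[\fl]^\fl)$ if and only if every $D_w^kP$ has polynomial coefficients. If $\alpha$ is even, we may take $q=1$ and polarise in $p$ to obtain the first line of \eqref{eq:ialpha}. If $\alpha$ is odd, the coordinates of $p$ and $q$ anticommute. The coefficients of $D_w^k$ are then non-zero multiples of the $k\times k$ minors of the matrix $(D_{e_ie_j})$, and we obtain the second line.
\end{proof}

\begin{Lem}\label{lem:generators}
Let $\alpha$ be even. There are quadratic forms $Q_u$ on $\fh$, linear in $u\in B$, with $D_vQ_u=\int_Buv$. The algebra $I_\alpha$ is generated by these and by $\ker\lambda\subset S(\fh)$.
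\end{Lem}

\begin{proof}
By \eqref{eq:adjoint}, $\lambda$ is surjective. Let $s$ be a linear right inverse, and put
\[
Q_u(x)=\frac1{2\kappa}\int_Bu\lambda(x)^2\quad(\kappa\neq0)\ ,\qquad Q_u(x)=b\bigl(x,s(u\lambda(x))\bigr)\quad(\kappa=0)\ .
\]
In both cases,
\begin{equation}\label{eq:dq}
\partial_{\tau(c)}Q_u=\textstyle\int_Buc\lambda\ ,
\end{equation}
which gives $D_vQ_u=\int_Buv$. The joint kernel of the $D_v$ in $\C[\fh]$ consists of the polynomials which are constant along $\tau(B)$. By \eqref{eq:adjoint}, it is $S(\ker\lambda)$.

The algebra $I_\alpha$ contains this kernel and the $Q_u$. The commuting derivations $D_i=D_{e_i}$ preserve $I_\alpha$, and are locally nilpotent on it, as they lower degrees. They satisfy $D_iQ_j=\delta_{ij}$ for $Q_j=Q_{e^j}$. In multi-index notation, $\pi=\sum_K(-Q)^KD^K/K!$ maps $I_\alpha$ to the joint kernel, and Taylor's formula reads $P=\sum_KQ^K\pi(D^KP)/K!$.
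\end{proof}

\subsection{Casimir elements in rank one}

\begin{Prop}\label{prop:rankone}
We have $\Gamma(Z(\fl))=I_\alpha$.
\end{Prop}

\begin{proof}[Proof for even $\alpha$]
By \eqref{eq:explicit}, the invariant extending $Q_u$ is $Q_u+\sum_iE_{ue_i}F_{e^i}\in S(\fl)$. Its symmetrisation is
\[
C_u=Q_u+\tfrac12\tau(u\epsilon)+\sum\nolimits_iF_{e^i}E_{ue_i}\in Z(\fl)\ .
\]
By Proposition \ref{prop:rankone-sym} and Lemma \ref{lem:generators}, the $C_u$ and $\ker\lambda$ generate $Z(\fl)$, since their symbols generate $S(\fl)^\fl$. The map $\Gamma$ fixes $\ker\lambda$. By \eqref{eq:shift}, \eqref{eq:dq} and \eqref{eq:adjoint},
\[
\Gamma(C_u)=Q_u-\tfrac12\partial_{\tau(\epsilon)}Q_u+\tfrac12\textstyle\int_Bu\epsilon\lambda+\text{const}=Q_u+\text{const}\ .
\]
These elements generate $I_\alpha$.
\end{proof}

\begin{proof}[Proof for odd $\alpha$]
The algebra $I_\alpha$ is graded, and it equals $\gr\Gamma(Z(\fl))$ by Lemma \ref{lem:gr} and Proposition \ref{prop:rankone-sym}. So it suffices to show that $\Gamma(Z(\fl))\subset I_\alpha$.

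Since $\kappa=0$, the space $\tau(B)$ is central in $\fl$, and $\lambda$ is constant along it. Let $\mathcal D$ be the ring of formal power series in the operators $\partial_{\tau(u)}$. It acts on $\C[\fh]$ and on $\C[\fh][\alpha^{-1}]$, and it commutes with the components of $\lambda$. Put
\[
\mathbf d=\sum\nolimits_ie^i\otimes\partial_{\tau(e_i)}\in B\otimes\mathcal D\ .
\]
Then $\mathbf dy=\lambda(y)$ for $y\in\fh\subset S(\fh)$, and $D_v=\int_Bv\lambda^{-1}\mathbf d$. The relation $E_uy=yE_u-E_{\lambda(y)u}$ implies that in $\U(\fl)$,
\[
E_uP=\sum\nolimits_j\Bigl(\int_Bue^j\exp(-\mathbf d)\Bigr)(P)\,E_{e_j}\quad\text{for all }P\in S(\fh)\ .
\]

Write $z\in Z(\fl)$ as a sum of ordered products $F^IP_{IJ}E^J$ with $P_{IJ}\in S(\fh)$. Only terms with $|I|=|J|$ occur, since $z$ has weight zero. Let $N\in S(\fl)$ be given by the same expression, and put $P=P_{\varnothing\varnothing}=p_\fn(z)$. With left derivatives, the equation $E_uz=zE_u$ becomes
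\[
\sum\nolimits_i\tau(ue_i)\frac{\partial N}{\partial F_{e_i}}=\sum\nolimits_jE_{e_j}\Bigl(\int_Bue^j\bigl(1-\exp(-\mathbf d)\bigr)\Bigr)N\ .
\]
This is linear in $u$, and $\tau(ue_i)$ is the function $\int_Bue_i\lambda$. So we may substitute $u=e^k\lambda^{-1}$, to obtain
\[
\frac{\partial N}{\partial F_{e_k}}=\sum\nolimits_jE_{e_j}\tilde D_{e^ke^j}N\ ,\quad\text{where}\quad\tilde D_v=\int_Bv\lambda^{-1}\bigl(1-\exp(-\mathbf d)\bigr)\ .
\]
The $\tilde D_v$ commute. By induction on the degree in the $F_{e_k}$, the only solution with $N|_{F=0}=P$ is
\[
N=\exp\Bigl(\sum\nolimits_{j,k}F_{e_k}E_{e_j}\tilde D_{e^ke^j}\Bigr)P\ .
\]
As $N$ is a polynomial, every minor of the matrix $(\tilde D_{e^ke^j})$ maps $P$ into $\C[\fh]$.

Now let $U=\mathbf d/(1-\exp(-\mathbf d))\in B\otimes\mathcal D$. If we extend $v\mapsto\tilde D_v$ linearly over $\mathcal D$, then $D_{uv}=\tilde D_{(Uu)v}$. By multilinearity, each $\det(D_{u_iv_j})$ is a $\mathcal D$-linear combination of minors of $(\tilde D_{e^ke^j})$. Thus $P\in I_\alpha$. Translations along $\tau(B)$ commute with the $D_v$, so they preserve $I_\alpha$. By \eqref{eq:shift}, $\Gamma(z)\in I_\alpha$.
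\end{proof}

Together with Theorem \ref{th:hc}, this proves the following.

\begin{Cor}\label{cor:current}
If all roots of $\fg$ are of current type, then $\Gamma$ is an isomorphism of $Z(\fg)$ onto $\bigcap_{\alpha\in\Sigma}I_\alpha$.
\end{Cor}

\subsection{The Poisson and Hamiltonian superalgebras}

\begin{Par}\label{par:po}
Let $\Lambda$ be the Grassmann algebra on $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$ if $m=2n$, and on these and a further generator $\theta$ if $m=2n+1$. Its Poisson bracket is determined by $\{\xi_i,\eta_i\}=\{\theta,\theta\}=1$, the brackets of all other pairs of generators being zero. The resulting Lie superalgebra is $\po(0|m)$. The elements $t_i=\xi_i\eta_i$ satisfy
\[
\{t_i,\xi_j\}=\delta_{ij}\xi_j\ ,\qquad\{t_i,\eta_j\}=-\delta_{ij}\eta_j\ .
\]
The Berezin integral $\int$ is the coefficient of $t_1\cdots t_n$, respectively of $\theta t_1\cdots t_n$. The pairing $b(f,g)=\int fg$ is non-degenerate and invariant, and it has the parity of $m$. By definition, $H(m)=\{f\in\Lambda\mid\int f=0\}/\C1$.
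\end{Par}

\begin{proof}[Proof of Theorem A]
Let $\fg=\po(0|2n)$. The joint kernel of the $\ad t_i$ is the associative subalgebra $\fh$ generated by the $t_i$. It is purely even and Abelian, and so it is a Cartan subalgebra. The non-zero weights of the $\ad t_i$ are the non-zero $\alpha\in\{0,\pm1\}^n$. Two of these are proportional only if they agree up to sign.

Fix $\alpha$, with support $S$. Let $\mu_\alpha$ be a product of the $\xi_i$ with $\alpha_i=1$ and the $\eta_i$ with $\alpha_i=-1$. The weight space of $\alpha$ is $B_\alpha\mu_\alpha$, and it has the parity of $|S|$. Choose the sign of $\mu_{-\alpha}$ so that $\mu_\alpha\mu_{-\alpha}=\prod_{i\in S}t_i$. Put $E_u=u\mu_\alpha$ and $F_u=u\mu_{-\alpha}$, and let $\int_B$ be the top coefficient on $B=B_\alpha$. Then $b(E_u,F_v)=\int_Buv$.

We have $t_i\mu_{\pm\alpha}=0$ for $i\in S$. So the Leibniz rule gives $\{x,E_u\}=E_{\lambda_\alpha(x)u}$ and $\{x,F_u\}=-F_{\lambda_\alpha(x)u}$ for $x\in\fh$. The maps \eqref{eq:lambdatau} satisfy \eqref{eq:adjoint}, and the invariance of $b$ then forces $\{E_u,F_v\}=\tau_\alpha(uv)$. The map $\tau_\alpha$ is injective. Finally, $\lambda_\alpha\circ\tau_\alpha$ equals $2\alpha_i\alpha_j$ if $S=\{i,j\}$ with $i\neq j$, and it vanishes if $|S|\neq2$. Hence all roots are of current type, and Corollary \ref{cor:current} applies.

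For $n\geqslant2$, the form $b$ descends to a non-degenerate form on $H(2n)$. The $t_i$ define linearly independent elements of $H(2n)$, and the root spaces are unchanged. Since $\lambda_\alpha(1)=0$ and $\int\tau_\alpha(u)=0$, both maps pass to the subquotient of $\fh$. For even $|S|$, the elements $\tau_\alpha(u)$ have no constant term, so $\tau_\alpha$ remains injective. Corollary \ref{cor:current} applies again.
\end{proof}

\begin{Rem}
For $\po(0|4)$, write $x=a_0+a_1t_1+a_2t_2+a_{12}t_1t_2$. The roots $(1,\pm1)$ impose invariance under $(a_1,a_2)\mapsto\mp(a_2,a_1)$. For $\alpha=(1,0)$, we have
\[
D_1=\frac1{a_1}\frac\partial{\partial a_0}-\frac{a_{12}}{a_1^2}\frac\partial{\partial a_2}\ ,\qquad D_{t_2}=\frac1{a_1}\frac\partial{\partial a_2}\ ,
\]
and the condition is that $D_1P$, $D_{t_2}P$ and $D_{t_2}^2P$ be polynomials. Thus $a_1^2a_2^2(a_1^2+a_2^2)$ lies in the image of $\Gamma$. It is not a function of the obvious invariants $\int x^k$, which depend only on $a_0$, $a_{12}$ and $a_1a_2$.
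\end{Rem}

\section{Classical limits of Casimir elements}\label{s:limit}

Let $\fg=\po(0|m)$, where $m=2n$ or $m=2n+1$, with the notation of \ref{par:po}.

\subsection{The conjecture of Leites and Sergeev}

\begin{Par}
Consider the Clifford algebra over $\C[\hbar]$ with relations $yy'+y'y=\hbar\{y,y'\}$ for $y,y'\in\Lambda^1$. Antisymmetrisation identifies it with $\Lambda[\hbar]$, and we denote the resulting product by $\star$. Computing with monomials in an orthonormal basis of $\Lambda^1$, one finds
\begin{equation}\label{eq:closed}
\textstyle\int f\star g=\int fg\ .
\end{equation}
Let $\fg_\hbar$ be $\Lambda[\hbar]$, with $\hbar^{-1}$ times the supercommutator of $\star$ as its bracket. Its fibre at $\hbar=0$ is $\fg$. Its fibre at $\hbar=c\neq0$ is $\mathfrak{gl}(2^{n-1}|2^{n-1})$ if $m=2n$, and $\mathfrak q(2^n)$ if $m=2n+1$.

A non-zero Casimir element of $\fg_\hbar[\hbar^{-1}]$ can be multiplied by a power of $\hbar$ so as to lie in $\U(\fg_\hbar)$ and to be non-zero modulo $\hbar$. Its reduction is called its \emph{lowest term}. So the lowest terms, together with zero, form the image of the algebra homomorphism
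\begin{equation}\label{eq:reduction}
Z(\fg_\hbar)\longrightarrow Z(\fg)\ ,
\end{equation}
and the conjecture asserts that this map is onto. Another ordering rule changes the identification with $\Lambda[\hbar]$ by an automorphism congruent to the identity modulo $\hbar$, and leads to the same image. So does the use of $\C[[\hbar]]$, by flatness.

Supersymmetrisation commutes with the specialisation of $\hbar$. Hence \eqref{eq:reduction} is onto if and only if $S(\fg_\hbar)^{\fg_\hbar}\to S(\fg)^\fg$ is. We denote the image of the latter map by $L$.
\end{Par}

\begin{Par}\label{par:traces}
We shall evaluate elements of $S(\fg)$ at points of $\fg_0^*$. Through $b$, these points are the elements $X\in\Lambda$ having the parity of $m$, and $f\in\fg_0$ acts on them by $\{f,\cdot\}$.

For $\hbar=c\neq0$, Equation \eqref{eq:closed} shows that $\int$ is a multiple of the supertrace, respectively of the odd trace, and that our identification is the one given by this trace. We use the following known theorem on $\mathfrak{gl}$ and $\mathfrak q$ \cite{Ser83,Ser99}; see also \cite[Chapter 2]{CW12}. On $\fg_0^*$, every element of $S(\fg_c)^{\fg_c}$ is a polynomial in the functions $X\mapsto\int X^{\star k}$. Here $k\geqslant1$, and $k$ is odd if $m$ is odd.
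\end{Par}

\subsection{A direction invisible to the quantum invariants}

\begin{Lem}\label{lem:cot}
The functions $c_a=\cot(as)$ satisfy
\begin{multline*}
c_1c_{15}-c_1c_9+c_3c_7+2c_3c_9-3c_3c_{15}-c_5c_7\\
+c_5c_9-c_7c_9+c_7c_{11}-c_9c_{15}+c_{11}c_{15}=0\ .
\end{multline*}
\end{Lem}

\begin{proof}
The left-hand side $f(s)$ is even, $\pi$-periodic, and bounded for $|\operatorname{Im}s|\geqslant1$. It can have poles only at the points $s_0=\pi k/d$, where $k$ is prime to $d\in\{1,3,5,7,9,11,15\}$. At $s_0$, the function $c_a$ has a simple pole of residue $1/a$ if $d$ divides $a$. Otherwise, its value depends only on $a$ modulo $d$, and is odd in $a$. We use the identity $\cot y+\cot(y+\frac\pi3)+\cot(y+\frac{2\pi}3)=3\cot3y$.

For $d=7,9,11,15$, only $c_d$ is singular, and its cofactor in $f$ vanishes at $s_0$:
\begin{align*}
d=7:\quad&(c_3+c_{11})-(c_5+c_9)=0\ ,\\
d=9:\quad&-c_1+2c_3+c_5-c_7-c_{15}=3c_3-(c_1+c_4+c_7)=0\ ,\\
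d=11:\quad&c_7+c_{15}=0\ ,\\
d=15:\quad&c_1-3c_3-c_9+c_{11}=(c_1+c_6+c_{11})-3c_3=0\ .
\end{align*}
For $d=5$, the pole is at most simple, and the residue is
\[
\tfrac15(c_9-c_7)+\tfrac1{15}(c_1-3c_3-c_9+c_{11})=-\tfrac15(c_1+c_2)+\tfrac3{15}(c_1+c_2)=0\ .
\]
For $d=3$, the coefficient of the double pole is $\frac2{27}-\frac3{45}-\frac1{135}=0$. The products of two singular factors are even about $s_0$. So the residue is
\[
\tfrac13c_7+\tfrac19(c_5-c_1-c_7)+\tfrac1{15}(c_1+c_{11})=\tfrac13c_1-\tfrac39c_1+0=0\ .
\]

Hence $f$ has at most double poles at the points of $\pi\mathbb Z$, and no others. By Liouville's theorem, $f=A\cot^2s+A'$. All indices are odd, so $A'=f(\frac\pi2)=0$. Letting $\operatorname{Im}s\to\infty$, we see that $A$ is the sum of the coefficients in $f$, which is zero.
\end{proof}

\begin{Par}\label{par:point}
From now on, let $m\geqslant14$, so that $n\geqslant7$. Choose distinct positive odd integers $a_1,\dots,a_n$, the first seven being $1,3,5,7,9,11,15$. Let $w_{ij}=w_{ji}$ be the coefficient of $c_{a_i}c_{a_j}$ in Lemma \ref{lem:cot}, so that $w_{ii}=0$. Put
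\[
x=1+\sum\nolimits_ia_it_i\ ,\qquad w=\sum\nolimits_{i<j}w_{ij}t_it_j\ .
\]
Define $X,Y\in\fg_0^*$ by $(X,Y)=(x,w)$ if $m$ is even, and by $(X,Y)=(\theta x,\theta w)$ if $m$ is odd.
\end{Par}

\begin{Prop}\label{prop:blind}
We have $(\partial_Y\varphi)(X)=0$ for all $\varphi\in L$.
\end{Prop}

\begin{proof}
Let $\hbar=c\neq0$. The $t_i$ commute with each other and with $\theta$ under $\star$. We have $t_i\star t_i=c^2/4$ and $\theta\star\theta=c/2$, and $\star$ agrees with the ordinary product on distinct elements of this list. Consequently,
\[
\exp_\star(2sx/c)=e^{2s/c}\prod\nolimits_i\bigl(\cosh a_is+\tfrac2c\,t_i\sinh a_is\bigr)\ .
\]
The coefficient of $t_1\cdots t_n$ in $\exp_\star(2sx/c)\star w$ is therefore
\[
e^{2s/c}\Bigl(\frac2c\Bigr)^{n-2}\prod\nolimits_l\sinh(a_ls)\cdot\sum\nolimits_{i<j}w_{ij}\coth(a_is)\coth(a_js)\ .
\]
This vanishes by Lemma \ref{lem:cot}. So the coefficient of $t_1\cdots t_n$ in $x^{\star(k-1)}\star w$ vanishes for all $k\geqslant1$.

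As $X$ and $Y$ commute under $\star$, the derivative of $\int X^{\star k}$ along $Y$ is $k\int X^{\star(k-1)}\star Y$. For the values of $k$ in \ref{par:traces}, this is a multiple of the coefficient just considered. Thus, for $\Phi\in S(\fg_\hbar)^{\fg_\hbar}$, the polynomial $(\partial_Y\Phi)(X)\in\C[\hbar]$ vanishes at every $c\neq0$. Hence it vanishes at $0$.
\end{proof}

\subsection{Invariants obtained by Berezin integration}

For the \emph{proof} of Theorem B, we need an invariant whose derivative along $Y$ does not vanish at $X$. We first construct one for $\fg_0$. The following lemma, which holds for any Lie superalgebra, then carries it over to $\fg$. Compare \cite{Gor00,DP07} for constructions of this kind.

\begin{Lem}\label{lem:berezin}
Let $y_1,\dots,y_q$ be a basis of $\fg_1$, and $\delta=\det([y_i,y_j])\in S(\fg_0)$. Assume that $\fg_0$ acts trivially on $\bigwedge^q\fg_1$. Then for any $\varphi_0\in S(\fg_0)^{\fg_0}$, the product $\delta\varphi_0$ is the restriction to $\fg_0^*$ of an element of $S(\fg)^\fg$.
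\end{Lem}

\begin{proof}
Let $\nu$ be the invariant Berezin integral from \ref{par:integral}. We insert the auxiliary superfunction $\psi=y_1\cdots y_q\in S(\fg)$. Since $\psi\varphi_0$ is $\fg_0$-invariant, $\varphi=\ad(\nu)(\psi\varphi_0)$ is $\fg$-invariant.

Grade $S(\fg)=S(\fg_0)\otimes\bigwedge\fg_1$ by the exterior degree. Then $\ad y_i$ is the sum of a derivation of degree $1$ and the $S(\fg_0)$-linear derivation $\iota_i:y_j\mapsto[y_i,y_j]$ of degree $-1$. It takes $q$ factors of the second kind to pass from degree $q$ to degree $0$. So the component of $\varphi$ in degree $0$ is $\iota_1\cdots\iota_q(\psi)\varphi_0=\pm\delta\varphi_0$.
\end{proof}

The hypothesis holds for $\po(0|m)$. Indeed, $\fg_0=\C\oplus\Lambda^2\oplus\Lambda^4\oplus\cdots$, where $\Lambda^2\cong\mathfrak{so}(m)$ is semi-simple and the other summands act nilpotently.

\begin{Lem}\label{lem:typical}
We have $\delta(X)\neq0$.
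\end{Lem}

\begin{proof}
Up to sign, $\delta(X)$ is the determinant of the form $(f,g)\mapsto\int\{X,f\}g$ on $\fg_1$. So we have to show that $\{X,\cdot\}$ is injective on $\fg_1$. On the odd polynomials in the $\xi_i$ and $\eta_i$, the operator $\{x,\cdot\}$ is diagonal. Its eigenvalues are sums of an odd number of the integers $\pm a_i$, so they are odd. This settles the case of even $m$.

For odd $m$, an element of $\fg_1$ has the form $f+\theta g$, where $f$ and $g$ are an odd and an even polynomial in the $\xi_i$ and $\eta_i$. We have $\{\theta x,f+\theta g\}=\theta\{x,f\}+xg$, and $x$ is invertible in $\Lambda$.
\end{proof}

\begin{Lem}\label{lem:quartic}
There exists $\varphi_0\in S(\fg_0)^{\fg_0}$ such that $(\partial_Y\varphi_0)(X)\neq0$.
\end{Lem}

\begin{proof}
For $X'\in\fg_0^*$, put $H=X'$ if $m$ is even, and $H=\{X',X'\}$ if $m$ is odd. This is an even element of $\Lambda$, and it depends polynomially and $\fg_0$-equivariantly on $X'$. Let $H_j$ be its component in $\Lambda^j$.

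Identify $\Lambda^2$ with $\mathfrak{so}(\Lambda^1)$ by the bracket. For $A\in\Lambda^2$, let $A^{[k]}\in\Lambda^2$ correspond to the $(2k+1)$st power of the operator $A$. Then $\{A,A^{[k]}\}=0$, and $(\sum_ir_it_i)^{[k]}=\sum_ir_i^{2k+1}t_i$. Let $\langle\cdot,\cdot\rangle$ be the invariant form on $\Lambda^4$ induced by the bracket on $\Lambda^1$. The $t_it_j$, $i<j$, are orthonormal for it. Define
\[
\varphi_{kl}(X')=\bigl\langle H_4,H_2^{[k]}H_2^{[l]}\bigr\rangle\qquad(k,l\geqslant0)\ .
\]
This polynomial is invariant under $\Lambda^2$. The constants and the $\Lambda^j$, $j\geqslant6$, change neither $H_2$ nor $H_4$. An element $f\in\Lambda^4$ fixes $H_2$ and changes $H_4$ by $\{f,H_2\}$. This is orthogonal to $H_2^{[k]}H_2^{[l]}$, because the latter commutes with $H_2$. Thus $\varphi_{kl}\in S(\fg_0)^{\fg_0}$.

At $X'=X+\varepsilon Y$, we have $H=x+\varepsilon w$ for even $m$, and $H=(x+\varepsilon w)^2$ for odd $m$. Let $\gamma=1$ in the first case and $\gamma=2$ in the second. Then $H_2=\gamma\sum_ia_it_i$, and the derivative of $H_4$ at $\varepsilon=0$ is $\gamma w$. Hence
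\[
(\partial_Y\varphi_{kl})(X)=\gamma^{2k+2l+3}\sum\nolimits_{i,j}w_{ij}a_i^{2k+1}a_j^{2l+1}\ .
\]
The matrix $(a_i^{2k+1})_{1\leqslant i\leqslant n,\,0\leqslant k<n}$ is invertible, since the $a_i^2$ are distinct and non-zero. As $(w_{ij})\neq0$, these sums cannot all vanish.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $L=S(\fg)^\fg$, and take $\varphi_0$ from Lemma \ref{lem:quartic}. By Lemma \ref{lem:berezin} and Proposition \ref{prop:blind}, the derivatives of $\delta$ and of $\delta\varphi_0$ along $Y$ both vanish at $X$. Then $\delta(X)\cdot(\partial_Y\varphi_0)(X)=0$, contrary to Lemmas \ref{lem:typical} and \ref{lem:quartic}. So \eqref{eq:reduction} is not onto.
\end{proof}

\appendix
\section{Appendix: Generalised points and Berezinians}\label{s:app}

\subsection{Generalised points}

\begin{Par}\label{par:points}
We use the even rules of \cite{DM99}. For a supercommutative complex algebra $R$, let $\Nil R$ be its ideal of nilpotent elements. It contains $R_1$, and its finitely generated subideals are nilpotent.

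With $\fk$ and $d$ as in Section \ref{s:chevalley}, let $X_\fk(R)$ be the set of $x\in(\fk\otimes R)_0$ for which $d(x)$ is a unit and all coordinates on the root spaces are nilpotent. Here, roots are evaluated on the $\fh_0$-component. This functor is the union of the functors represented by the quotients of $\C[\fk][d^{-1}]$ by the powers of the ideal of $\fh$. By Yoneda's lemma, $\cO_d(\fk)$ is the algebra of all maps $X_\fk(R)\to R$ which are natural in $R$.

Such a map $\varphi$ is annihilated by $\fk$ if and only if $\varphi(e^{\ad y}x)=\varphi(x)$ for all $R$, $x$, and $y\in(\fk\otimes\Nil R)_0$. For one implication, take the coefficients of $y$ in an ideal of square zero. For the other, observe that $s\mapsto\varphi(e^{s\ad y}x)$ is a polynomial with vanishing derivative.
\end{Par}

\subsection{The Berezinian line}

\begin{Par}\label{par:ber}
Let $\fn$ be a Lie superalgebra and $r=\dim\fn_0$. The cohomology $H^\bullet(\fn,\U(\fn))$ of the left regular module is a line $\C\omega$ in degree $r$, and a derivation $T$ of $\fn$ acts on it by $-\str T$ \cite{Che94}. Indeed, the standard filtration reduces this to the description of the Berezinian of $\fn^*$ as $\mathrm{Ext}^\bullet_{S(\fn)}(\C,S(\fn))$ \cite{DM99}.

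In the situation of Section \ref{s:hc}, the right action of $\fn$ on $\omega$ is given by an $\fh_0$-invariant character. It is trivial, since $\fn=[\fh_0,\fn]$. The cochain spaces with trivial coefficients are finite-dimensional in each degree, and $\U(\fg)$ is a free left $\U(\fn)$-module. Therefore,
\[
H^r(\fn,\U(\fg))=\C\omega\otimes_{\U(\fn)}\U(\fg)=\C\omega\otimes\U(\fg)/\fn\U(\fg)\ .
\]
On cochains, one checks that $\fh$ acts by the tensor product of its action on $\omega$ and of left multiplication.
\end{Par}

\subsection{The invariant Berezin integral}

\begin{Par}\label{par:integral}
Let $\fg$ be a Lie superalgebra such that $\fg_0$ acts trivially on the top exterior power of $\fg_1$, and let $y_1,\dots,y_q$ be a basis of $\fg_1$. By \cite[Section 3]{Gor00}, the module $\U(\fg)/\U(\fg)\fg_0$ contains an invariant vector, represented by an element of the form
\[
\nu=y_1\cdots y_q+\sum\nolimits_{|I|<q}c_Iy^I\ ,\qquad c_I\in\C\ .
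\]
It follows that $\nu M^{\fg_0}\subset M^\fg$ for any $\fg$-module $M$. Geometrically, $\nu$ is the invariant Berezin integral over the purely odd symmetric superspace $G/G_0$; see \cite{DP07}.
\end{Par}

\end{document}
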